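\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Z{\mathbb{Z}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\renewcommand\O{\mathcal{O}}
\newcommand\e{\mathbf{e}}
\newcommand\Th{\operatorname{Th}}
\newcommand\Sing{\operatorname{Sing}}

\begin{document}
\title{Vanishing thetanulls and abelian varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a principally polarized abelian variety \emph{rigid} if it cannot be deformed without losing a vanishing thetanull; the Varley fourfold is an example. We prove that a complex abelian variety is defined over a number field if and only if it embeds in a rigid one. We also show that every germ of a scheme over $\Qb$ is the germ of an intersection of thetanull divisors, and that every algebraic hypersurface singularity occurs, after adding squares, on an irreducible theta divisor.
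\end{abstract}
\maketitle

\section*{Introduction}
A \emph{thetanull locus} is a closed analytic subspace of the Siegel space $\HH_g$ whose ideal is generated by a set of theta constants with half-integer characteristics. We say that a principally polarized abelian variety (p.p.a.v.) is \emph{rigid} if its period matrix is an isolated point of a thetanull locus. Equivalently, every small nontrivial deformation destroys one of its vanishing thetanulls.

The familiar thetanull loci are very special varieties. Suitable vanishing conditions characterize products \cite{S} and hyperelliptic Jacobians \cite{M,P}. In dimension $4$ Debarre \cite{D1} proved that, apart from hyperelliptic Jacobians, the only indecomposable p.p.a.v.\ with $10$ vanishing thetanulls is the fourfold of Varley \cite{V}, which is therefore rigid. Beauville \cite{B} explained these vanishings by the action of $i$ on the lattice $E_8$, and obtained many vanishing thetanulls from every unimodular Gaussian lattice. In arbitrary dimension one knows the maximal number of vanishing thetanulls, attained by products of elliptic curves \cite{P-SM}, but little about the loci that they define.

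From these examples one might expect a rigid p.p.a.v.\ to have complex multiplication, and thetanull loci to admit some classification. We show that the only constraint is the obvious one, namely that thetanull divisors are defined over $\Qb$.

\begin{thm}\label{A}
A complex abelian variety can be defined over $\Qb$ if and only if it is isomorphic to an abelian subvariety of a rigid indecomposable p.p.a.v.
\end{thm}

This is an analogue of Belyi's theorem \cite{Be}, the finite combinatorial datum being here a set of theta characteristics. The second result is a ``Murphy's law'' in the sense of Mn\"ev and Vakil \cite{Mn,Va}. It holds up to isomorphism, with no smooth factor added.

\begin{thm}\label{B}
Let $X$ be a scheme of finite type over $\Qb$, and $x\in X(\C)$. The analytic germ $(X_\C,x)$ is isomorphic to the germ of a thetanull locus at an indecomposable p.p.a.v.
\end{thm}

Thus there are rigid p.p.a.v.\ without complex multiplication, and thetanull loci have arbitrarily singular and arbitrarily non-reduced components. Both theorems are cases of Proposition \ref{main}. We glue a given product $B$ of p.p.a.v.\ to many copies of the curve $\C/\Z[i]$, following a binary code; the simplest code of this kind, with $B=0$, gives the Varley fourfold. Then we prove:

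\par $\bullet$ The glued varieties form, locally, a thetanull locus (Proposition \ref{cut}).
\par $\bullet$ On this locus, the remaining theta constants include all sums of second order theta constants of $B$ over an affine subspace of characteristics, with signs given by a character (Proposition \ref{lin}).
\par $\bullet$ If we allow extra elliptic factors in $B$, such sums can express any algebraic equation over $\Qb$ (Proposition \ref{univ}).

\smallskip
A variant of the gluing gives a similar result for the theta divisor itself. An irreducible theta divisor has rational singularities \cite{E-L}, and bounds for its multiplicities have recently been proved in \cite{KMPS}. All such restrictions disappear when one adds enough squares to the equation.

\begin{thm}\label{C}
$1)$ Let $f\in\C[w_1,\dots,w_b]$ be a nonzero polynomial with $f(0)=0$ and $df(0)=0$. For some $N$, the germ at $0$ of the hypersurface $f(w)+u_1^2+\dots+u_N^2=0$ is isomorphic to a germ of the theta divisor of an indecomposable p.p.a.v. If the singularity is isolated, the abelian variety can be taken simple.

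$2)$ Every irreducible closed subvariety of an abelian variety is isomorphic to an irreducible component of $\Sing\Theta$, for some indecomposable p.p.a.v.\ $(A,\Theta)$.
\end{thm}

Gluing polarized abelian varieties along finite subgroups is a standard source of singular theta divisors, see \cite{D2}, and our lattices come from ``Construction A'' of \cite{C-S}. Section 3 follows the method of von Staudt and Mn\"ev, with different basic operations. The idea of Proposition \ref{lin} is borrowed from measurement-based quantum computation \cite{R-B}, where one produces a prescribed state by measuring the auxiliary qubits of a fixed one.

\section{Abelian varieties associated to binary codes}
\subsection{Reminder on second order theta functions}\label{second}
We put $\e(x)=e^{2\pi ix}$ and $\tau[m]={}^tm\,\tau\, m$. For $\tau\in\HH_h$ we denote by $B_\tau$ the p.p.a.v.\ $\C^h/(\Z^h+\tau\Z^h)$. Its second order theta functions are
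\[\Theta_c(z,\tau)=\sum_{m\in\Z^h,\ m\equiv c\ (2)}\e\bigl(\tfrac14\tau[m]+m\cdot z\bigr)\qquad (c\in\F_2^h)\,.\]
They have no common zero, so we have a map $\Th:\HH_h\to\P^{2^h-1}$, $\tau\mapsto(\Theta_c(0,\tau))_c$. If $\tau$ is block diagonal, $\Theta_c$ is the product of the corresponding functions for the blocks. We will use the following classical facts.

$a)$ (Heat equation) $\partial\Theta_c/\partial\tau_{pq}$ is a nonzero constant times $\partial^2\Theta_c/\partial z_p\partial z_q$.

$b)$ Let $(e_j)$ be the standard basis. The function $z\mapsto\Theta_c(z+e_j/4,\tau)$ has parity $(-1)^{c_j}$, as one sees by changing $m$ into $-m$.

$c)$ If $B_\tau$ is indecomposable, the map $B_\tau\to\P^{2^h-1}$ given by the $\Theta_c$ is an immersion outside the $2$-torsion points (\cite{B-L}, \S4.8), and $\Th$ is an immersion at $\tau$ \cite{S}.

$d)$ For $h=1$, the function $x(\tau)=\Theta_1(0,\tau)/\Theta_0(0,\tau)$ satisfies $x(\tau)^4=\lambda(2\tau)$, where $\lambda$ is the Legendre function, and $x(\tau+1)=ix(\tau)$. So it is a local isomorphism of $\HH_1$ onto $\C\smallsetminus\{0,\pm1,\pm i\}$. We put
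\[\omega=\frac{1+i}{2}\ ,\qquad \zeta=e^{i\pi/4}\ .\]
Then $B_\omega\cong\C/\Z[i]$, and $x(\omega)=\zeta\,\theta_2(i)/\theta_4(i)=\zeta$ in Jacobi's notation.

\begin{lem}\label{grad}
Assume that $B_\tau$ is indecomposable, and fix $j$. The gradients at $z=e_j/4$ of the functions $\Theta_c$ with $c_j=1$ span $\C^h$.
\end{lem}
\pr The point $e_j/4$ has order $4$, so by $c)$ the gradients of all the $\Theta_c$ span $\C^h$. Those with $c_j=0$ vanish by $b)$.\qed

\subsection{Lattices and codes}\label{codes}
To a lattice $\Lambda\subset\R^g$, with dual $\Lambda^*$, and a matrix $\tau\in\HH_g$ we associate the p.p.a.v.
\[A(\Lambda,\tau)=\C^g/(\Lambda^*+\tfrac12\tau\Lambda)\ ,\]
polarized by the hermitian form with matrix $2(\operatorname{Im}\tau)^{-1}$. If $\Lambda=W\Z^g$, its period matrix in the usual sense is $\frac12{}^tW\tau W$. This is the image of $\tau$ by an automorphism of $\HH_g$, so we can use $\tau$ as a coordinate on Siegel space. The Riemann theta function becomes $\sum_{m\in\Lambda}\e(\frac14\tau[m]+m\cdot z)$, and the theta constants become
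\[\theta[\mu,\nu](\tau)=\sum_{m\in\Lambda+\mu/2}\e\bigl(\tfrac14\tau[m]+\tfrac14m\cdot\nu\bigr)\qquad(\mu\in\Lambda\,,\ \nu\in2\Lambda^*)\,.\]

Let $C\subset\F_2^g$ be a code, that is, a linear subspace. We identify a word of $\F_2^g$ with its support, and also with its lift to $\{0,1\}^g$. We will take for $\Lambda$ the lattice $\Lambda_C$ of vectors of $\Z^g$ whose class mod.\ $2$ lies in $C$. Then $2\Lambda_C^*=\Lambda_{C^\perp}$.

\begin{lem}\label{fourier}
Let $\nu\in\Lambda_{C^\perp}$ and $c\in\F_2^g$.

$1)$ The theta constants $\theta[2c,\nu+2\chi]$, for $\chi\in\Z^g$, span the same space as the functions $\Theta_{c'}(\nu/4,\tau)$ for $c'\in c+C$.

$2)$ Let $a\in C\smallsetminus\{0\}$ and $\eta=\pm1$. Those with $(-1)^{\chi\cdot a}=\eta$ span the same space as the functions $\Theta_{c'}(\nu/4,\tau)+\eta\,\Theta_{c'+a}(\nu/4,\tau)$ for $c'\in c+C$.
\end{lem}
\pr Sorting the vectors $m$ by their class mod.\ $2$ gives
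\[\theta[2c,\nu+2\chi](\tau)=\sum_{c'\in c+C}(-1)^{\chi\cdot c'}\,\Theta_{c'}(\nu/4,\tau)\ .\]
Both assertions follow by Fourier inversion on $C$.\qed

\subsection{Example}
Take $C=\{0000,1111\}$ and $\tau=\omega I_4$. The period lattice is $\frac12D_4+\omega D_4^*$, with the form $4\sum|z_j|^2$. It is even and unimodular, and it is stable under $i$ because $i=2\omega-1$ and $i\omega=\omega-1$. It is thus the Gaussian lattice $E_8$, and $A(\Lambda_C,\tau)$ is the Varley fourfold \cite{B}. Its $10$ vanishing thetanulls are of the two kinds used in the proof of Proposition \ref{cut} below: six of the first kind and four of the second.

\section{A universal code}
\subsection{The construction}\label{constr}
Let $P=\HH_{h_1}\times\dots\times\HH_{h_r}$ and $n=\sum h_k\geq1$. We view $t=(t_1,\dots,t_r)\in P$ as a block diagonal matrix in $\HH_n$. Let $P^\circ\subset P$ be the open subset where all the $B_{t_k}$ are indecomposable.

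We put $g=n+8(2^n-1)$. The first $n$ indices are called \emph{free}, and the others \emph{Gaussian}. We divide the Gaussian indices into \emph{tetrads} (sets with $4$ elements), two tetrads $T_\rho,T'_\rho$ for each nonzero $\rho\in\F_2^n$. Viewing $\rho$ as a word supported on the free indices, we let $C\subset\F_2^g$ be the code spanned by the words
\[\rho+T_\rho\ ,\quad\rho+T'_\rho\qquad(\rho\in\F_2^n\smallsetminus\{0\})\,.\]
It contains the words $a_\rho=T_\rho+T'_\rho$. The dual code $C^\perp$ contains:

\par (i) every even subset of a tetrad;
\par (ii) for $k$ free, every word consisting of $k$ and of one element in each of the tetrads $T_\rho,T'_\rho$ with $\rho_k=1$.

\smallskip
We embed $P$ in $\HH_g$ by $t\mapsto\operatorname{diag}(t_1,\dots,t_r,\omega,\dots,\omega)$, and write $A_t$ for the corresponding p.p.a.v.\ $A(\Lambda_C,\tau)$. The \emph{blocks} are those of this matrix: there are $r$ free blocks, and one block for each Gaussian index. In this section ``theta constant'' refers to the lattice $\Lambda_C$.

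\begin{prop}\label{indec}
For $t\in P$, the p.p.a.v.\ $A_t$ is indecomposable, contains $B_t$, and is isogenous to $B_t\times(\C/\Z[i])^{g-n}$.
\end{prop}
\pr The period lattice is $\Gamma=\frac12(\Lambda_{C^\perp}+\tau\Lambda_C)$. It contains $\Z^g+\tau\Z^g$, which gives the isogeny. No nonzero word of $C$ or $C^\perp$ is supported on the free indices, so $\Gamma\cap\C^n=\Z^n+t\Z^n$. Hence $B_t\subset A_t$, and the polarization induced on $B_t$ is twice the principal one.

Suppose $A_t=A_1\times A_2$ as a p.p.a.v. Let $p$ be the orthogonal projector of $\C^g$ onto $T_0(A_1)$; it preserves $\Gamma$. Let $j$ be a Gaussian index. The $j$-th coordinate of $v=p(\omega e_j)$ is $\alpha\omega$, where $\alpha=\|v\|^2/\|\omega e_j\|^2\in[0,1]$. Writing $v=\frac12(\nu+\tau\mu)$, we get $\mu_j=2\alpha$. If $\alpha=\frac12$, then $\mu$ is odd on the whole tetrad containing $j$. The four corresponding coordinates of $v$ are nonzero elements of $\frac12(\Z+\Z\omega)=\frac{\omega}{2}\Z[i]$, so $\|v\|\geq\|\omega e_j\|$, a contradiction. Thus $p(e_j)$ is $0$ or $e_j$.

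Let $J$ be the set of Gaussian indices with $p(e_j)=e_j$. If $a\in C$ contains no free index, we have $\frac12\omega a\in\Gamma$; applying $p$ we find $a\cap J\in C$. Now the words $a_\rho$, and $T_\rho+T_\sigma+T_{\rho+\sigma}$ for $\rho\neq\sigma$, belong to $C$ and contain no other nonzero word of $C$. Each of them is therefore contained in $J$ or disjoint from $J$. So $J$ is empty or contains all the Gaussian indices, and one of the two factors is contained in $B_t$. Its polarization is both principal and divisible by $2$, hence this factor is zero.\qed

\subsection{The vanishing thetanulls of $A_t$}

\begin{prop}\label{cut}
Near each point of $P^\circ$, the ideal of $P$ in $\HH_g$ is generated by theta constants.
\end{prop}
\pr Let $V$ be the linear span of the theta constants which vanish identically on $P$, and let $t\in P^\circ$. Since $P$ is smooth, it suffices to show that the differentials at $t$ of the elements of $V$ span the conormal space of $P$. This space has for basis the $d\tau_{pq}$ with $p,q$ in different blocks, and the $d\tau_{jj}$ with $j$ Gaussian.

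\smallskip
\emph{First kind.} Let $\beta\neq\beta'$ be two blocks, and choose $j\in\beta$, $j'\in\beta'$. There are disjoint words $s\ni j$ and $s'\ni j'$ in $C^\perp$, each of which is either a pair in a tetrad or a word of type (ii). Indeed each word needs at most two elements in any given tetrad. Put $\nu=s+s'$. This word contains no free index other than $j,j'$, so it meets each block at most once.

Let $c$ be a word with $c\cdot s=c\cdot s'=1$. Every $c'\in c+C$ satisfies $c'\cdot s=1$, hence $c'_l=1$ for some $l\in s$. On $P$ the function $\Theta_{c'}(\nu/4,\tau)$ is a product over the blocks, and the factor containing $l$ vanishes by (\ref{second}.$b$). By Lemma \ref{fourier} the function $\Theta_c(\nu/4,\tau)$ belongs to $V$.

We choose $c$ as follows. Its components $c_\beta$, $c_{\beta'}$ are arbitrary, subject to $c_j=c_{j'}=1$. We take $c_l=0$ for the other indices $l$ of $\nu$; they are Gaussian, and $\Theta_0(\frac14,\omega)\neq0$ since $\Theta_1(\frac14,\omega)=0$. On each remaining block we choose a component whose second order theta function does not vanish at $0$. Then $c\cdot s=c\cdot s'=1$, and exactly two factors of $\Theta_c(z,\tau)$ vanish at $z=\nu/4$, those of $\beta$ and $\beta'$. Let $u,u'$ be their gradients. By the heat equation, the differential of $\Theta_c(\nu/4,\tau)$ at $t$ is a nonzero multiple of
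\[\sum_{p\in\beta,\ q\in\beta'}u_pu'_q\,d\tau_{pq}\ .\]
We can vary $c_\beta$ and $c_{\beta'}$ independently, so by Lemma \ref{grad} we obtain all the $d\tau_{pq}$ with $p\in\beta$, $q\in\beta'$.

\smallskip
\emph{Second kind.} Fix $\rho$, and put $a=a_\rho$. Let $c$ be a word which has even weight on $T_\rho$ and on $T'_\rho$, and such that $\Theta_c(0,\tau)$ is nonzero at $t$; this last condition involves only the free part of $c$. Let $w$ be the weight of $c$ on $a$. Adding a word of $C$ does not change $w$ mod.\ $4$. Since $x(\omega)=\zeta$ and $\zeta^{8-2w}=(-1)^{w/2}$, we have on $P$
\[\Theta_{c'+a}(0,\tau)=(-1)^{w/2}\,\Theta_{c'}(0,\tau)\qquad\hbox{for all }\ c'\in c+C\,.\]
By Lemma \ref{fourier}, $\Theta_c(0,\tau)-(-1)^{w/2}\Theta_{c+a}(0,\tau)$ belongs to $V$. On block diagonal matrices near $t$ this function is a unit times
\[1-(-1)^{w/2}\prod_{j\in a}x(\tau_{jj})^{(-1)^{c_j}}\ .\]
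Modulo the forms already obtained, its differential is thus a nonzero multiple of $\sum_{j\in a}(-1)^{c_j}d\tau_{jj}$. Replacing $c$ by $c+T'_\rho$ separates the contributions of the two tetrads. On each tetrad the sign patterns ${+}{+}{+}{+}$, ${+}{+}{-}{-}$, ${+}{-}{+}{-}$, ${+}{-}{-}{+}$ are allowed and linearly independent. So we obtain $d\tau_{jj}$ for all $j\in a$.\qed

\subsection{Elementary functions}
We call \emph{elementary} a function on $P$ of the form
\[t\mapsto\sum_{\rho\in R}(-1)^{\chi\cdot\rho}\,\Theta_\rho(0,t)\ ,\]
where $R$ is an affine subspace of $\F_2^n$ and $\chi\in\F_2^n$.

\begin{prop}\label{lin}
Every elementary function is, up to a nonzero constant, the restriction to $P$ of a theta constant.
\end{prop}
\pr Write $R=\sigma+\langle\rho_1,\dots,\rho_d\rangle$, with the $\rho_l$ linearly independent. Let $a=\sum a_{\rho_l}\in C$, and let $b\in C^\perp$ be the union of the tetrads not contained in $a$. We compute $\theta[a+2\sigma,b+2\chi]$ on $P$. Its terms are indexed by the vectors $m'+a/2$ with $m'\equiv\sigma+c$ mod.\ $2$ for some $c\in C$. For a fixed $c$, with free part $\rho$, the sum is the product of the following factors:

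\par $\bullet$ for the free indices, $(-1)^{\chi\cdot(\sigma+\rho)}\Theta_{\sigma+\rho}(0,t)$;
\par $\bullet$ for each $j\in b$, the number $\Theta_{c_j}(\frac14,\omega)$, which is nonzero if and only if $c_j=0$;
\par $\bullet$ for each $j\in a$, the number $\sum_{k\equiv c_j\,(2)}\e\bigl(\frac{\omega}{4}(k+\frac12)^2\bigr)$. The substitution $k\mapsto-1-k$ shows that it is independent of $c_j$, hence equal to $\frac12\theta_2(\omega/2)\neq0$.

So only the words $c$ disjoint from $b$ contribute, all with the same constant. These words are the sums of some of the generators $\rho_l+T_{\rho_l}$ and $\rho_l+T'_{\rho_l}$, and each element of $R$ occurs $2^d$ times as $\sigma+\rho$.\qed

\section{Thetanull loci}
It remains to see which subspaces can be defined by elementary functions. We fix a product $P$ of Siegel spaces and a point $t^0\in P$, and denote by $\O$ the ring of germs of holomorphic functions at $t^0$. We will enlarge $P$ by adding factors $\HH_1$, on which we use the coordinate $x$ of (\ref{second}.$d$). An elementary function on $P$ remains elementary on $P\times\HH_1$ after multiplication by the unit $\Theta_0(0,\cdot)$ of the new factor.

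\subsection{Two basic relations}
A \emph{ratio} on the factor $\HH_{h_k}$ is a germ $\Theta_{\sigma'}(0,t_k)/\Theta_\sigma(0,t_k)$, with $\sigma'\neq\sigma$ and $\Theta_\sigma(0,t^0_k)\neq0$. For instance $x$ is a ratio on $\HH_1$.

\begin{lem}\label{rel}
Let $y_1,\dots,y_m$ be ratios on $m\geq1$ distinct factors, and let $\{1,\dots,m\}=I\sqcup I'$. Up to units, the following germs are elementary:
\begin{gather}
\prod_Iy_l\ \pm\ \prod_{I'}y_l\ ,\label{mult}\\
\prod_I(1-y_l)\prod_{I'}(1+y_l)\ \pm\ \prod_I(1+y_l)\prod_{I'}(1-y_l)\ .\label{cay}
\end{gather}
\end{lem}
\pr On each of the other factors choose a second order theta constant which is nonzero at the base point. Up to a common unit, the monomials $y^\varepsilon$ for $\varepsilon\in\{0,1\}^m$ are then the $\Theta_\rho(0,t)$, where $\varepsilon\mapsto\rho$ is an affine embedding $\F_2^m\hookrightarrow\F_2^n$. Now (\ref{mult}) is a sum over the affine line $\{I,I'\}$, and (\ref{cay}) is twice a sum over the $\varepsilon$ of even, or of odd, weight. In both cases the signs are given by a character, up to a global sign.\qed

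\medskip
Let $\kappa$ be the involution $y\mapsto(1-y)/(1+y)$. The equations (\ref{mult}) and (\ref{cay}) can be written
\[\prod y_l^{\pm1}=\pm1\qquad\hbox{and}\qquad\prod\kappa(y_l)^{\pm1}=\pm1\ ,\]
as long as the factors are units.

\subsection{Constructible germs}
We say that $\varphi\in\O$ is \emph{good} if $\varphi(t^0)\notin\{0,\pm1,\pm i\}$. Then $i\varphi$ and $\kappa(\varphi)$ are good, and $\varphi$ lifts through $x$ to a germ of map $P\to\HH_1$. A list $(\varphi_1,\dots,\varphi_m)$ of good germs thus has a graph in $P\times\HH_1^m$, with ideal $(x_1-\varphi_1,\dots,x_m-\varphi_m)$. We call the list a \emph{construction} if this ideal is generated by elementary functions, and we call a germ \emph{constructible} if it occurs in a construction.

The concatenation of two constructions is a construction. So finitely many constructible germs, repetitions allowed, can always be placed on distinct factors of a single construction. Adding one more factor and one equation from Lemma \ref{rel}, we get the following rule.

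\smallskip
$(*)$ \emph{Let $\varphi_1,\dots,\varphi_m$ be constructible, and $\varphi$ good. If $\varphi=\pm\prod\varphi_l^{\pm1}$, or if $\kappa(\varphi)=\pm\prod\kappa(\varphi_l)^{\pm1}$, then $\varphi$ is constructible.}

\smallskip
Let $U\subset\O^\times$ be the group generated by the constructible germs. By $(*)$, the constructible germs are exactly the good elements of $U$.

\begin{lem}\label{kappa}
If $\varphi\in U$ is good, then $\kappa(\varphi)\in U$. The group $U$ contains the constants $-1,2,3,5$.
\end{lem}
\pr The equations
\[x_1x_2x_3x_4=-1\ ,\quad x_1x_2=x_3x_4\ ,\quad x_1x_3=x_2x_4\ ,\quad x_1x_4=x_2x_3\]
are of type (\ref{mult}). They hold at $(\zeta,\zeta,\zeta,\zeta)$ and have independent differentials there, so the constant $\zeta$ is constructible. The same equations in the $\kappa(x_l)$ are of type (\ref{cay}), so $\kappa(\zeta)$ is constructible.

Since $i=\zeta^2$, the rule $(*)$ shows that the transformations
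\[\varphi\mapsto i\varphi\qquad\hbox{and}\qquad\varphi\mapsto r(\varphi):=\kappa(i\kappa(\varphi))=\frac{\varphi-i}{1-i\varphi}\]
preserve constructibility. Hence so does $\kappa$, because $\kappa(\varphi)=i\,r(i\varphi)$. Finally we have $\zeta^4=-1$, $\kappa(\kappa(\zeta)^2)=\kappa(2\sqrt2-3)=\sqrt2$, $\kappa(2)=-\frac13$ and $\kappa(4)=-\frac35$.\qed

\begin{lem}\label{sum}
Let $\mathcal R\subset\O$ be the ring of finite sums of elements of $U$. Every element of $\mathcal R$ which does not vanish at $t^0$ belongs to $U$.
\end{lem}
\pr We start from the identity
\[\kappa\bigl(-2\,\kappa\bigl(-\tfrac13\kappa(\psi)\bigr)\bigr)=-\tfrac13(5+4\psi)\ .\]
The three arguments of $\kappa$ are good unless $\psi(t^0)$ takes one of finitely many values. Taking $\psi=\frac54\varphi$ and applying Lemma \ref{kappa}, we find a finite set $S\subset\C$ such that $1+\varphi\in U$ whenever $\varphi\in U$ and $\varphi(t^0)\notin S$.

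Now let $\varphi\in U$ be any element with $\varphi(t^0)\neq-1$, and let $N$ be a large power of $2$. Then $1+N$ and $1-N\varphi$ are in $U$, and
\[1+\varphi=(1-N\varphi)(1+\varphi_N)\ ,\qquad\hbox{with }\ \varphi_N=\frac{(1+N)\varphi}{1-N\varphi}\in U\ .\]
Since $\varphi(t^0)\neq0,-1$, the value $\varphi_N(t^0)$ is a nonconstant homographic function of $N$, so it lies outside $S$ for $N$ large. Thus $1+\varphi\in U$. It follows that the sum of two elements of $U$ is in $U$ as soon as it is a unit.

Finally let $\varphi=\varphi_1+\dots+\varphi_m$ be a unit, with $\varphi_l\in U$. For $N$ a large power of $2$, all the partial sums $N+\varphi_1+\dots+\varphi_l$ are units, so they belong to $U$ by induction. Hence $\varphi=(N+\varphi)-N\in U$.\qed

\begin{lem}\label{ratio}
Every ratio on a factor of $P$ belongs to $\mathcal R$.
\end{lem}
\pr Let $y$ be a ratio. If $y(t^0)\neq0$, choose a power $N\geq2$ of $2$ such that $Ny$ is good. Take a construction of $N$, with corresponding coordinate $x'$, and add a coordinate $x$ with the equation $x=x'y$, of type (\ref{mult}). This constructs $Ny$, so $y\in U$.

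If $y(t^0)=0$, we use in the same way the equation $\kappa(x)=\kappa(x')\kappa(y)$, of type (\ref{cay}), with $x'=2$. It constructs the good germ $\varphi=(2+y)/(1+2y)$. Then $y=(\varphi-2)/(1-2\varphi)$, and $1-2\varphi\in U$ by Lemma \ref{sum}.\qed

\subsection{The main results}
We still denote by $\Th$ the product map $P\to\prod_k\P^{2^{h_k}-1}$. Let $X$ be a closed subscheme of this product, defined over $\Qb$ and containing $\Th(t^0)$.

\begin{prop}\label{univ}
For some $m$ there is a germ of subspace of $P\times\HH_1^m$, defined by elementary functions, which projects isomorphically onto the germ $(\Th^{-1}(X),t^0)$.
\end{prop}
\pr The ideal of $\Th^{-1}(X)$ in $\O$ is generated by finitely many polynomials in the ratios, with coefficients in $\Z[\alpha]$ for some algebraic number $\alpha$. Adding an integer to $\alpha$, we may assume that it is good. We add to $P$ a factor $\HH_1$, with a base point where $x=\alpha$. We replace $\alpha$ by $x$ in our polynomials, and add the equation $q(x)=0$, where $q\in\Z[x]$ is an irreducible polynomial with root $\alpha$. Since this root is simple, the new germ projects isomorphically onto the old one.

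By Lemma \ref{ratio} we are reduced to the case of an ideal $(F_1,\dots,F_s)$, with $F_l\in\mathcal R$ and $F_l(t^0)=0$. By Lemma \ref{sum} the germs $2,\,2+F_1,\dots,2+F_s$ are constructible. Take a construction containing them, with corresponding coordinates $x_0,x_1,\dots,x_s$. Its graph is defined by elementary functions, and projects isomorphically onto $(P,t^0)$. The functions $x_l-x_0$ are of type (\ref{mult}), and they restrict to the $F_l$ on this graph.\qed

\begin{prop}\label{main}
Assume $t^0\in P^\circ$. There exist a germ of thetanull locus $Z$ and an isomorphism $(\Th^{-1}(X),t^0)\cong Z$ with the following property: the p.p.a.v.\ corresponding to $t$ is indecomposable, contains $B_t$, and is isogenous to the product of $B_t$ with some elliptic curves.
\end{prop}
\pr We apply the construction (\ref{constr}) to the product $P'=P\times\HH_1^m$ given by Proposition \ref{univ}. The base point lies in $P'^\circ$. Near this point $P'$ is defined in $\HH_g$ by theta constants (Proposition \ref{cut}), and the germ of Proposition \ref{univ} is defined in $P'$ by theta constants (Proposition \ref{lin}). The last assertions follow from Proposition \ref{indec}.\qed

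\medskip
\noindent\textit{Proof of Theorem} \ref{A} : The moduli space of p.p.a.v.\ with level $(4,8)$ structure is defined over $\Qb$, together with its universal family, its thetanull divisors and the map $\Th$ (see \cite{I}, Ch.~V, and \cite{M1}). An isolated point of an intersection of thetanull divisors is therefore a $\Qb$-point. So a rigid p.p.a.v.\ is defined over $\Qb$, and so are its abelian subvarieties.

Conversely, let $B$ be an abelian variety over $\Qb$, which we may assume nonzero. Let $Y$ be a smooth curve in the dual $\hat B$, cut out by very ample divisors defined over $\Qb$ (if $\dim B=1$, take $Y=\hat B$). By the Lefschetz theorem $H_1(Y,\Z)\to H_1(\hat B,\Z)$ is onto, so $B$ embeds in the Jacobian $JY$. This Jacobian is an indecomposable p.p.a.v.\ $B_{t^0}$, and the point $\Th(t^0)$ is defined over $\Qb$. Take for $X$ this reduced point. By (\ref{second}.$c$) the germ $(\Th^{-1}(X),t^0)$ is a reduced point, and Proposition \ref{main} gives a rigid indecomposable p.p.a.v.\ containing $JY$.\qed

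\medskip
\noindent\textit{Proof of Theorem} \ref{B} : We may assume that $X$ is closed in an affine space $\mathbb{A}^r$, with $r\geq1$. After a translation by an integer vector, no coordinate of the given point lies in $\{0,\pm1,\pm i\}$. Take $P=\HH_1^r$. By (\ref{second}.$d$) the map $\Th:P\to(\P^1)^r$ is a local isomorphism whose image contains our point. We apply Proposition \ref{main} to the closure of $X$ in $(\P^1)^r$.\qed

\begin{rem}
These results are local, and the dimension $g$ is very large. We do not know whether the varieties of Theorem \ref{A} can be chosen so that their vanishing thetanulls determine them globally, up to Galois conjugation. In Theorem \ref{B}, some theta constants which are not among the equations of the locus may vanish at the base point.
\end{rem}

\section{Complements: singularities of theta divisors}
\subsection{Adding squares}\label{squares}
Let $B$ be a polarized abelian variety of dimension $b\geq1$. We can write $B=\C^b/(\Lambda^*+\frac12t\Lambda_0)$, with $t\in\HH_b$ and lattices $\Lambda_0\subset\Lambda$ in $\R^b$, in such a way that the functions
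\[f_\gamma(w)=\sum_{m\in\gamma}\e\bigl(\tfrac14t[m]+m\cdot w\bigr)\ ,\qquad\gamma\in G:=\Lambda/\Lambda_0\ ,\]
form a basis of $H^0(B,L)$, for a line bundle $L$ defining the polarization (\cite{B-L}, \S8.5).

\begin{prop}\label{susp}
Assume that the polarization is divisible by $2$. Let $F\in H^0(B,L)$ be a nonzero section whose divisor is singular at $w_0$, and assume $f_\gamma(w_0)\neq0$ for all $\gamma$. There is an indecomposable p.p.a.v.\ $A$ containing $B$, and a theta divisor $\Theta$ on $A$, such that in suitable local coordinates $(w,u)$ at $w_0$, $B$ is given by $u=0$ and $\Theta$ by $F(w)+\sum u_l^2=0$.
\end{prop}
\pr Let $M\geq2$ be the exponent of $G$. Let $Q$ be the orthogonal projection of $\Z^M$ on the hyperplane $\sum v_l=0$, and $p_1,\dots,p_M$ the images of the basis vectors. The sum of the coordinates on $\Z^M$ induces a homomorphism $\deg:Q\to\Z/M$. For $p\in Q$ nonzero, $M|p|^2$ is an integer $\geq M-1$, and the vectors of degree $1$ with $M|p|^2=M-1$ are the $p_l$. For $k\in\Z/M$, $u\in Q\otimes\C$ and $|s|<1$ we put
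\[\vartheta_k(u,s)=\sum_{\deg p=k}s^{M|p|^2}\e(p\cdot u)\ .\]
This function is invariant under $\mathfrak{S}_M$, so its gradient vanishes at $u=0$.

Let $J=G\times\{1,2\}$, and let $j\mapsto\gamma_j$ be the first projection. Let $\Lambda'\subset\Lambda\oplus Q^J$ be the lattice of vectors $(m,(q_j))$ such that $\sum\deg q_j=0$ and the class of $m$ in $G$ is $\sum(\deg q_j)\gamma_j$. For $0<|s_j|<1$, write $s_j=\e(\tau_j/4M)$, and let $A=A(\Lambda',\tau)$, where $\tau$ is the direct sum of $t$ and of the scalar matrices $\tau_j$. The lattice $\Lambda'$ meets $\R^b$ along $\Lambda_0$ and projects onto $\Lambda$, so $A$ contains $B$ and induces the given polarization on it. The function
\[\theta(w,u)=\sum_{\sum k_j=1}f_{\sum k_j\gamma_j}(w)\prod_{j\in J}\vartheta_{k_j}(u_j,s_j)\]
is the theta series of a coset of $\Lambda'$, so it defines a theta divisor $\Theta$ on $A$. We have $\partial_u\theta(w,0)=0$ for all $w$.

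Put $s_j=\varepsilon y_j$ and $h(u)=\sum_l\e(p_l\cdot u)$. Then $\varepsilon^{1-M}\theta$ is holomorphic in all the variables near $\varepsilon=0$, and
\[\varepsilon^{1-M}\theta(w,u)=\sum_{j\in J}y_j^{M-1}f_{\gamma_j}(w)\,h(u_j)+O(\varepsilon)\ .\]
Its restriction to $u=0$ is a section of $L$, in which $f_\gamma$ has coefficient $M(y_{\gamma,1}^{M-1}+y_{\gamma,2}^{M-1})+O(\varepsilon)$. For $\varepsilon=0$ we can choose the $y_j$, all nonzero, so that this section is $F$. At this point the map from $y$ to $H^0(B,L)$ is a submersion. Moreover the hessian in $u$ at $(w_0,0)$ is nondegenerate, because that of $h$ at $0$ is nondegenerate and $f_\gamma(w_0)\neq0$.

By the implicit function theorem, for $\varepsilon\neq0$ small there is a nearby $y$ with $\varepsilon^{1-M}\theta(w,0)=F(w)$, for which both nondegeneracy properties still hold. The Morse lemma with parameters gives the required local equation.

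The hessian of $\theta$ at $w_0$ has rank at least $2|G|\geq4$, so the germ $(\Theta,w_0)$ is irreducible; and the kernel of this hessian is contained in the tangent space of $B$. If $A=A_1\times A_2$ as a p.p.a.v., then $\Theta$ coincides near $w_0$ with, say, $\Theta_1\times A_2$. The tangent space of $A_2$ lies in the kernel of the hessian, so $A_2\subset B$. Since the polarization of $B$ is divisible by $2$, we get $A_2=0$.\qed

\subsection{Proof of Theorem \ref{C}}
Let $D$ be an effective divisor on an abelian variety $B$, singular at $w_0$. Choose a polarization divisible by $2$, so ample that $L'(-D)$ is base point free for every line bundle $L'$ defining it, and take $L$ and the $f_\gamma$ as in (\ref{squares}). After translating $D$ and $w_0$, we may assume $f_\gamma(w_0)\neq0$ for all $\gamma$. There is a section $F$ of $L$ whose divisor equals $D$ near $w_0$, and Proposition \ref{susp} applies to it.

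For the first assertion of $1)$, take any $B$ of dimension $b$, and rational functions $w_1,\dots,w_b$ on $B$ which are local coordinates at a point. Take for $D$ the divisor of zeros of $f(w_1,\dots,w_b)$. Then $F$ is locally a unit times $f$, and the unit can be absorbed by rescaling the $u_l$.

For $2)$, we may assume that the given subvariety $X$ has codimension $\geq2$ in $B$. By Bertini's theorem, a general sufficiently ample divisor $D$ with equation in $\mathcal{I}_X^2$ has singular locus $X$. Take $w_0\in X$. Then $\Sing\Theta$ coincides with $X$ near $w_0$, so $X$ is one of its irreducible components.

Finally suppose that the singularity of $f$ is isolated. We choose $L$ so ample that $H^0(B,L)$ surjects onto the Tjurina algebra $T=\O_{B,w_0}/(F,\partial F)$; in particular $\dim T\leq|G|$. Restriction to $u=0$ identifies the Tjurina algebra of $(\Theta,w_0)$ with $T$. Since $y\mapsto\theta(\cdot,0)$ is a submersion to $H^0(B,L)$, the Kodaira--Spencer map from the tangent space of $\HH_g$ to $T$ is onto, where $g=\dim A$. The family of theta divisors over $\HH_g$ is therefore a versal deformation of $(\Theta,w_0)$, and the singularity persists along a smooth germ of codimension $\dim T$ in $\HH_g$. We have $g\geq1+2|G|$, so $\dim T<g-1$. The non-simple p.p.a.v.\ form a countable union of analytic subsets of codimension $\geq g-1$, hence a very general point of this germ is simple.\qed

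\end{document}
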